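# Can a bright soliton rotate forever after one boson is detected in the ground state?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Wilczek's model of attracting bosons on an Aharonov–Bohm ring at finite particle number $N$. Syrwid, Kosior and Sacha concluded that the soliton created by detecting one particle in the ground state always decays within one revolution. We prove that, in the same model and with the same measurement, it can rotate forever. For every $N\ge2$ we give fluxes and weak couplings at which its lifetime is infinite. At fixed mean-field coupling and large $N$ we determine the density uniformly for all times. Permanent rotation occurs in an explicit part of the soliton phase, which extends over all non-integer fluxes.

---

A time crystal in Wilczek's sense moves periodically although it has been prepared in its ground state. His candidate was a bright soliton on a ring threaded by a flux [1]. The mean-field soliton of lowest energy is at rest [2], and no-go theorems exclude periodic order in the thermodynamic limit [2,3]. This leaves finite systems, which can be tested by detecting one particle and following the density of the others [4]. Syrwid, Kosior and Sacha [5] simulated this test at a flux of order $1/N$. With the help of a wave-packet estimate, they concluded that for no parameters does the soliton survive one revolution.

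Later work obtained rotation by changing the model or the criterion. Öhberg and Wright [6] found it numerically for two and three bosons, using a density-dependent gauge field and an imprecise measurement. Massaro and del Campo [7] found a drifting ground-state correlation for attracting anyons, and also for bosons with flux, which disperses and revives periodically. In related work, Roussou *et al.* [8] obtained a time-periodic pair correlation for weakly repelling bosons, and Yannouleas and Landman [9] built non-spreading packets from two angular momenta. Here we keep the Hamiltonian, the measurement and the lifetime criterion of Ref. [5], and prove that the soliton need never disperse.

We set $\hbar=m=1$ and take a ring of unit length,

$$
H=\sum_{j=1}^N\frac{(p_j-\alpha)^2}{2}-g\sum_{i<j}\delta(x_i-x_j),\qquad \gamma=g(N-1)>0 .\tag{1}
$$

The form domain is the Sobolev space $H^1$. Let $E_N(\ell)$ be the lowest energy at total momentum $P=2\pi\ell$, and let $\Psi$ be a ground state, of momentum $2\pi\ell_0$. Detecting a particle at the origin leaves the normalized state

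$$
\chi=\Psi(0,x_2,\dots,x_N)=\sum_n\chi_n,\qquad \chi_n=N^{-1/2}a_n\Psi ,
$$

where $a_n$ annihilates the mode $e^{2\pi inx}$. This state evolves with the $(N-1)$-particle Hamiltonian at the same $g$. Its one-particle probability density is $\rho(x,t)=\sum_k\rho_k(t)e^{2\pi ikx}$.

As in Ref. [5], the contrast is $\mathcal C(t)=(\max\rho-\min\rho)/(\max\rho+\min\rho)$, and the lifetime $t_c$ is the first time at which $\mathcal C=\mathcal C(0)/2$. We also define

$$
\epsilon_n=E_{N-1}(\ell_0-n),\qquad v=\frac{\epsilon_0-\epsilon_1}{2\pi}.\tag{2}
$$

Reference [5] restricts the flux to $|\alpha|<\pi/N$. This would suffice if the relative motion were independent of $P$. On a ring it is not, and the period in $\alpha$ is $2\pi$ rather than $2\pi/N$. The difference is already visible in a two-mode calculation of the kind used in Refs. [8,9].

**Theorem 1.** *Fix $N\ge2$, an integer $1\le m\le N-1$, and $0<|b|<1$. Put $\alpha=\pi-g(N-2m+b)/2\pi$. For small $g$ the ground state is unique and, uniformly in $x$ and $t\in\mathbb R$,*

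$$
\rho(x,t)=1+\frac{2m(N-m)}{N(N-1)}\cos2\pi(x-vt)+O(g),\qquad v=\frac{gb}{2\pi}+O(g^2).
$$

*Hence $v\neq0$ and $t_c=\infty$. For $m=\lfloor N/2\rfloor$ the contrast always exceeds $1/2$.*

*Proof.* At $g=0$ and $\alpha=\pi$, the ground states are the Fock states $|N-\ell,\ell\rangle$ of the modes $n=0,1$. There is one in each sector $0\le\ell\le N$, and all other levels are at least $4\pi^2$ higher. Within a sector the flux only adds a constant. Nondegenerate perturbation theory therefore gives

$$
E_N(\ell)=\text{const}+2\pi(\pi-\alpha)\ell-g\ell(N-\ell)+O(g^2).
$$

Thus $E_N(\ell)-E_N(m)=g(\ell-m)(\ell-m+b)+O(g^2)$, so that $\ell_0=m$ and $\Psi=|N-m,m\rangle+O(g)$ in $H^1$.

For a momentum eigenfunction, fixing $x_1=0$ preserves the $H^1$ norm in the other variables. Consequently

$$
\chi=\sqrt{1-m/N}\,|N-1-m,m\rangle+\sqrt{m/N}\,|N-m,m-1\rangle+O(g).
$$

These two Fock states are within $O(g)$ of exact eigenvectors with energies $\epsilon_0$ and $\epsilon_1$. The energy formula for $N-1$ particles gives $\epsilon_0-\epsilon_1=gb+O(g^2)$. The evolution is bounded in $H^1$ uniformly in time, and this norm controls the supremum of the density. The density of the two-term superposition is the stated cosine. ∎

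The effect also survives at fixed $\gamma$, where two modes no longer suffice. By periodicity and reflection we take $0<\alpha\le\pi$. The soliton phase [10] is then $\mathcal S=\{\gamma>\pi^2-\alpha^2\}$. We show below that it is parametrized bijectively by $\sigma>0$ and $0<s\le\sigma/2$ through

$$
\gamma=\pi^2Z,\qquad Z=\sum_n\operatorname{sech}^2(n\sigma-s),\qquad
\alpha=\pi\lim_{J\to\infty}\sum_{|n|\le J}\tanh(s-n\sigma).\tag{3}
$$

Put

$$
c_n=\frac{\operatorname{sech}(n\sigma-s)}{\sqrt Z},\qquad r_k=\sum_nc_nc_{n+k},\qquad
w=\frac{\tanh s+\tanh(\sigma-s)}2 ,
$$

and $R=\sum_{k=3,5,\dots}(r_k/r_1)^2$.

**Theorem 2.** *As $N\to\infty$, uniformly on compact subsets of $\mathcal S$ and uniformly in $x$ and $t\in\mathbb R$,*

$$
\rho(x,t)=\sum_{k,n}r_kc_nc_{n+k}\,e^{2\pi ikx-i(\epsilon_n-\epsilon_{n+k})t}+o(1).\tag{4}
$$

*Moreover:*

*(a) If $w>1/2$ and $N$ is large enough, then $\rho_1(t)$ never vanishes. The soliton position, defined continuously by $\rho_1=|\rho_1|e^{-2\pi iX(t)}$, obeys $|X(t)-vt|<1/4$ for all $t$.*

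*(b) The contrast satisfies*

$$
\inf_t\frac{\mathcal C(t)}{\mathcal C(0)}\ge\frac{2w-1-R}{1+R}-o(1).
$$

*(c) For given $N$ and $\gamma$, the velocity $v$ vanishes for at most $N+1$ fluxes. The fluxes with $|v|<\varepsilon/N$ have measure at most $3\varepsilon$.*

The condition $w>1/2$ holds in a large region. At the threshold $\gamma\downarrow\pi^2-\alpha^2$ we have $w\to(1+\alpha/\pi)/2$ and $R\to0$. Thus (a) applies to an interval of couplings for every $\alpha\in(0,\pi]$. If $\alpha>\pi/2$, then (b) also gives $t_c=\infty$ near threshold.

At $\alpha=\pi$, put $q=e^{-\sigma}$. Then

$$
w=\frac{1-q}{1+q},\qquad \gamma=8\pi^2\sum_{n\ge0}\frac{q^{2n+1}}{(1+q^{2n+1})^2},\qquad R\le\sum_{k=3,5,\dots}k^2q^{2k-2}.
$$

We have $w>1/2$ for $q<1/3$, which covers all $\gamma\le17.8$ and includes the value $12.5$ used in Ref. [5]. The bound in (b) exceeds $1/2$ for $q\le0.14$, which covers all $\gamma\le8.7$. By continuity, each statement holds on an $N$-independent interval of fluxes near $\pi$.

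The mechanism can be read from Eq. (4). The harmonic $\rho_1$ is a sum of beats between neighbouring momenta, and $w$ is the weight of the strongest. As $\alpha\to0$ the two strongest beats become equal and can cancel, which is consistent with the decay seen in Ref. [5]. Once one beat outweighs all the others together, no dephasing can cancel it.

To prove Eq. (4) for all times, we must show that each $\chi_n$ is close to a single exact eigenvector. This requires a spectral gap in each momentum sector. We begin with the mean-field energy

$$
\mathcal E(f)=\int\tfrac12|(p-\alpha)f|^2-\tfrac\gamma2|f|^4,\qquad \|f\|=1,
$$

whose minimum we call $e$. Its elliptic solutions are known [2,10], and Ref. [11] gives variational characterizations for periodic and antiperiodic waves. We need uniqueness and nondegeneracy at every flux.

**Lemma 1.** *Up to phase and translation, the only minimizer in $\mathcal S$ is $\phi=\sum_nc_ne^{2\pi inx}$. It is the simple ground state of $h=(p-\alpha)^2/2-\gamma|\phi|^2$, with eigenvalue $\lambda$. Put $L=h-\lambda$, $\Pi=|\phi\rangle\langle\phi|$ and $Q=1-\Pi$. On $\phi^\perp$ the Hessian*

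$$
\mathcal E_2(u)=\langle u,Lu\rangle-2\gamma\int(\operatorname{Re}\bar\phi u)^2
$$

*is nonnegative and vanishes only on real multiples of $z=-Q\phi'$.*

*Proof.* Write $y_n=\operatorname{sech}(n\sigma-s)$ and $\tau_n=\tanh(n\sigma-s)$. For $k\ne0$,

$$
y_ny_{n+k}=\frac{\tau_{n+k}-\tau_n}{\sinh k\sigma},\qquad
\frac{y_{n-k}}{\sinh k\sigma}=y_n(\coth k\sigma+\tau_{n-k}).\tag{5}
$$

The first identity gives $r_k=2k/(Z\sinh k\sigma)$. Define

$$
V_\sigma(x)=2\pi^2\sum_{k\ne0}\frac{k\,e^{2\pi ikx}}{\sinh k\sigma}.
$$

By the second identity, $(V_\sigma y)_n=2\pi^2G_ny_n$ with $G_n=\sum_{k\ne0}k(\coth k\sigma+\tau_{n-k})$. Summation by parts gives $G_{n+1}-G_n=2n+1-\alpha/\pi$, with $\alpha$ as in Eq. (3). This is also the increment of $(2\pi n-\alpha)^2/4\pi^2$. Hence $y$ is an eigenvector of $(p-\alpha)^2/2-V_\sigma$. The off-diagonal entries of this operator are negative and $y_n>0$, so $y$ is its simple ground state by the Perron–Frobenius theorem.

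At fixed $\sigma$, the flux increases from $0$ to $\pi$ as $s$ runs from $0$ to $\sigma/2$, and $\partial_s\alpha=\pi Z$. At fixed $\alpha$ we have $ds/d\sigma=\bar n=\sum nc_n^2$. Since $\tau_n$ is increasing,

$$
\frac{dZ}{d\sigma}=-2\sum_ny_n^2\tau_n(n-\bar n)<0 .
$$

Also $Z\to\infty$ as $\sigma\to0$, while $\tanh s\to\alpha/\pi$ and $Z\to1-\alpha^2/\pi^2$ as $\sigma\to\infty$. Thus Eq. (3) is a bijection onto $\mathcal S$ with nonzero Jacobian.

A minimizer $f$ exists by compactness. Because the interaction is concave in $|f|^2$, it is a ground state of $(p-\alpha)^2/2-\gamma|f|^2$. Its density is not constant, since the lowest plane wave has a negative second variation in $\mathcal S$.

The two first integrals of the Euler–Lagrange equation show that $Y=\gamma|f|^2$ obeys $Y'^2=-4Y^3+$ a quadratic polynomial in $Y$. So $Y$ is a $\mathrm{dn}^2$ wave. By the Fourier series of $\mathrm{dn}^2$, after a translation it equals $\text{const}+\nu^2V_\sigma(\nu x)$ for some $\sigma>0$ and integer $\nu\ge1$.

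The density and the conserved current determine $f$ up to a phase. Its Fourier coefficients therefore lie on an arithmetic progression of step $\nu$. Map this progression affinely onto $\mathbb Z$, sending the point closest to $\alpha/2\pi$ to $0$ and the next closest to $1$. This preserves $\int|f|^2$ and $\int|f|^4$, and for $\nu\ge2$ it strictly lowers the kinetic energy. Hence $\nu=1$ and $f$ is proportional to the ground state found above. Comparing first harmonics of $Y$ gives $\gamma=\pi^2Z$, which proves uniqueness.

Minimality gives $\mathcal E_2\ge0$. A null vector solves

$$
Lu-2\gamma\phi\operatorname{Re}(\bar\phi u)=\mu\phi,\qquad \mu\in\mathbb R.
$$

On the line, the solutions $(u,\mu)$ form a five-dimensional real space. The nonlinear equation at fixed $\alpha,\gamma$ has the five-parameter family of solutions

$$
\frac{\pi\kappa}{\sqrt\gamma}\,e^{i\vartheta+i\alpha x}\sum_ny_n\,e^{i[2\pi n-\alpha(\sigma,s)]\kappa(x-X)} ,
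$$

where $\alpha(\sigma,s)$ is the function in Eq. (3).

A variation of $(\vartheta,X,\kappa,\sigma,s)$ at $\phi$ is periodic only if $\delta\kappa=\delta\alpha(\sigma,s)=0$. It is then real-orthogonal to $\phi$ only if $\delta Z=0$, and the Jacobian forces $\delta\sigma=\delta s=0$. Only $i\phi$ and $\phi'$ remain. Applied to a vanishing variation, the same argument shows that the five variations are independent, so they span all solutions. ∎

Define the real-linear functionals

$$
\theta(u)=\frac{\operatorname{Re}\langle\phi\sin2\pi x,u\rangle}{\pi r_1},\qquad
p(u)=2\operatorname{Re}\langle p\phi,u\rangle=2\operatorname{Im}\langle z,u\rangle .
$$

Then $\theta(z)=1$. Since $L$ has compact resolvent, Lemma 1 gives constants $\kappa_0\in(0,1)$ and $\kappa_1>0$ such that

$$
\mathcal E_2(u)\ge\kappa_0\langle u,Lu\rangle\ge\kappa_1\|u\|^2\quad\text{when }\theta(u)=0.\tag{6}
$$

From now on we consider sequences of parameters converging in $\mathcal S$ as $N\to\infty$, which yields uniformity on compact sets. We let $\phi$ be the minimizer at the current parameters. It varies smoothly, so constants are uniform and the spaces $\phi^\perp$ can be identified by unitaries tending to the identity. The ground energy $E$ satisfies $E\le Ne$, by the trial state $\phi^{\otimes N}$.

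**Lemma 2.** *If $\langle H\rangle\le Ne+o(N)$, then along a subsequence all $m$-body density matrices converge in trace norm to $\int|\phi_X\rangle\langle\phi_X|^{\otimes m}d\mu(X)$. Here $\phi_X=\phi(\cdot-X)$ and $\mu$ is a probability measure.*

*Proof.* This is the standard argument of Ref. [12]. The bound $\delta\le\varepsilon p^2+C_\varepsilon$ controls the kinetic energy per particle, so the density matrices are precompact. By the quantum de Finetti theorem, a limiting hierarchy has the form $\int|f\rangle\langle f|^{\otimes m}d\mu(f)$ with $\mu$ a probability measure on unit vectors. Fatou's lemma gives $\int\mathcal E\,d\mu\le e$, and Lemma 1 applies. ∎

Expectations of contact terms converge as well, because they are compact relative to the kinetic form.

We next control fluctuations. Let $\xi_1,\xi_2,\dots$ be the functions $\sqrt2\sin2\pi x,\sqrt2\cos2\pi x,\sqrt2\sin4\pi x,\dots$, each minus its mean with respect to $|\phi|^2$. We have exactly

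$$
H-Ne=H_0+W,\qquad H_0=\sum_jL_j,\qquad
W=-\frac{\gamma}{N-1}\sum_{i<j}\sum_{l\ge1}\xi_l(x_i)\xi_l(x_j).
$$

For even $d$, let $W_{>d}$ be the part with $l>d$. Let $A\in\mathbb R^d$ have components $A_l=N^{-1/2}\sum_j\xi_l(x_j)$.

**Lemma 3.** *(i) $\pm W_{>d}\le\varepsilon_d(H_0+1)$ for all even $d\ge0$, where $\varepsilon_d\to0$ independently of $N$.*

*(ii) There are $d,\eta,c>0$ such that, on states supported in $\{|A|\le\eta\sqrt N,\ |A_1|\le K\}$,*

$$
\langle H-Ne\rangle\ge c\langle H_0\rangle-C_K .
$$

*Proof.* (i) We use the projector method of Ref. [13]. The kernel $D_{12}=\sum_{l>d}\xi_l(x_1)\xi_l(x_2)$ is the centred high-frequency part of $\delta(x_1-x_2)$, and that part tends to zero in $H^{-1}$. Since $H^1$ of the ring is an algebra,

$$
|\langle F,D_{12}F'\rangle|\le\varepsilon\|F\|_1\|F'\|_1 ,
$$

where $\|\cdot\|_1$ is the $H^1$ norm in $x_1$ and $\varepsilon\to0$ as $d\to\infty$.

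Insert $\Pi_j+Q_j$, $j=1,2$, on both sides of $D_{12}$. Centring gives $\Pi_jD_{12}\Pi_j=0$. For a normalized symmetric $\Phi$, both $\|Q_1\Phi\|_1^2$ and $\|\Pi_1Q_2\Phi\|_1^2$ are at most $C\langle H_0\rangle/N$. Terms with a $Q$ on each side therefore contribute at most $C\varepsilon\langle H_0\rangle$ to $W_{>d}$.

Only $Q_1Q_2D_{12}\Pi_1\Pi_2$ and its adjoint remain. They contribute at most

$$
C\|Q_1\Phi\|_1\Big\|\sum_{j\ge2}Y_j\Phi\Big\|,\qquad Y_j=(1+p_1^2)^{-1/2}Q_jD_{1j}\Pi_1\Pi_j .
$$

We have $\|Y_j\|\le C\varepsilon$, and $\langle Y_j\Phi,Y_k\Phi\rangle=\langle Y_jQ_k\Phi,Y_kQ_j\Phi\rangle$ for $j\ne k$. Hence $\|\sum Y_j\Phi\|^2\le C\varepsilon^2N(1+\langle H_0\rangle)$, which proves (i).

(ii) Choose $d$ with $\varepsilon_d\le\kappa_0/4$, and put $\kappa=1-\kappa_0/2$. The modes $l\le d$ contribute at least $-\gamma|A|^2/2-C$ to $W$. It therefore suffices to prove

$$
\langle\kappa H_0-\gamma|A|^2/2\rangle\ge-C_K.\tag{7}
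$$

Choose $\zeta_l=\xi_l-\beta_l\xi_1$ orthogonal to $\xi_1$ in the scalar product $\operatorname{Re}\langle\xi\phi,L^{-1}\xi'\phi\rangle$. Let $G$ be the Gram matrix of $\zeta_1,\dots,\zeta_d$, and let $a$ be a unit eigenvector for its largest eigenvalue. The function $u=L^{-1}(a\cdot\zeta)\phi$ has $\theta(u)=0$ and $\langle u,Lu\rangle=\|G\|$. Bessel's inequality gives $\int(\operatorname{Re}\bar\phi u)^2\ge\|G\|^2$. Equation (6) then implies

$$
2\gamma\|G\|\le1-\kappa_0<\kappa.\tag{8}
$$

Put $A'_l=A_l-\beta_lA_1$. On the support, $\gamma|A|^2\le\gamma'|A'|^2+C_K$ for any fixed $\gamma'>\gamma$. Split the state with a quadratic partition of unity in $A$, using cells of unit diameter. By the IMS localization formula this costs $O(1)$, since $|\nabla A_l|\le C$.

In a cell where $A'$ takes the value $a$, we have $|A'|^2\le2a\cdot A'-|a|^2+C$. The operator $\kappa H_0-\gamma'a\cdot A'$ is a sum of one-body operators. Each is $\kappa L$ plus a centred potential of size at most $C\eta$. Second-order perturbation theory gives

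$$
\kappa H_0-\gamma'a\cdot A'\ge-(1+C\eta)\frac{\gamma'^2}{\kappa}\,a\cdot Ga .
$$

By Eq. (8), the right side is at least $-\gamma'|a|^2/2$ when $\eta$ and $\gamma'-\gamma$ are small. Summing over cells proves Eq. (7). ∎

The Bogoliubov theorems of Ref. [14] assume isolated minimizers, whereas ours form a circle. We deal with this by localizing the soliton position, as Brooks and Seiringer did for self-bound gases in $\mathbb R^d$ [15].

**Lemma 4.** *There is $\Delta>0$ such that, for large $N$, each momentum sector contains at most one eigenvalue below $E+\Delta$, counted with multiplicity.*

*Proof.* Otherwise, along a subsequence, there is a two-dimensional space of states $\Psi$ with a common momentum $P_N$ and with $\langle H-E\rangle=o(1)$.

Write $N^{-1}\sum_je^{2\pi ix_j}=Be^{2\pi i\Theta}$ with $B\ge0$. Let $J$ be a smooth cutoff in the translation-invariant variable

$$
\sum_{k=1}^{d/2}\Big|N^{-1}\sum_je^{2\pi ik(x_j-\Theta)}-r_k\Big|^2 .
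$$

We take $J=1$ near zero, with support so small that $B>r_1/2$ on it, and $|A|\le\eta\sqrt N$ when $\Theta$ is also small. On this support $|\nabla J|^2\le C/N$ and $|\nabla\Theta|^2\le4/(Nr_1^2)$. By Lemma 2, $J\to1$ and $B\to r_1$ in probability.

Fix a large $M$. Let $F$ be the tent function on $[-M/\sqrt N,M/\sqrt N]$ with $\int F^2=1$. It satisfies $\int F'^2=3N/M^2$ and $\int\Theta^2F^2=M^2/10N$. Put $\Phi=F(\Theta)J\Psi$.

In a momentum eigenstate, $\Theta$ is uniform and independent of all translation-invariant variables. The map $\Psi\mapsto\Phi$ is therefore asymptotically isometric. With $\theta_N=N^{-1/2}\sum_j\sin(2\pi x_j)/2\pi r_1$ and $C_1=6/r_1^2$, we obtain, up to $o(1)$,

$$
\langle\Phi,(H-E)\Phi\rangle\le\frac{C_1}{M^2},\qquad
\frac{\|(P-P_N)\Phi\|^2}{N}\le\frac3{M^2},\qquad
\|\theta_N\Phi\|^2\le\frac{M^2}{10}.\tag{9}
$$

The first bound is the IMS formula for $J$ and for the partition $\int F(\Theta-X)^2dX=1$, in which every $X$ contributes equally.

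Lemma 3(ii) applies to $\Phi$. Together with $E\le Ne$, it shows that $\langle\Phi,H_0\Phi\rangle$ and $E-Ne$ are bounded. The second bound in Eq. (9) then shows that $p_N=(P_N-N\langle\phi,p\phi\rangle)/\sqrt N$ is bounded too. Pass to a subsequence with $E-Ne\to E_\infty$ and $p_N\to p_\infty$.

We now use the excitation map of Lewin, Nam, Serfaty and Solovej [14]. It sends $\sum_m\phi^{\otimes(N-m)}\otimes_s\Phi^{(m)}$ to $\bigoplus_m\Phi^{(m)}$ in the Fock space over $\phi^\perp$. It turns $H_0$ into $d\Gamma(L)$, and $a^\dagger(u)a(\phi)$ into $a^\dagger(u)\sqrt{N-\mathcal N}$, where $\mathcal N$ counts excitations. Since $d\Gamma(L)$ has compact resolvent, our states converge in norm along a subsequence. Their limits form a two-dimensional space in the form domain of $d\Gamma(L)$.

Let $H_B,\hat p,\hat\theta$ be the normally ordered quantizations of $\mathcal E_2(u),p(u),\theta(u)$. Consider test vectors $\Phi'$ with finitely many excitations in finitely many smooth modes. On them,

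$$
H-E\to H_B-E_\infty,\qquad (P-P_N)/\sqrt N\to\hat p-p_\infty,\qquad\theta_N\to\hat\theta .
$$

The last two limits are strong. So is the first for any finite set of interaction modes $l$, and Lemma 3(i) controls the remaining modes in the form norm.

Every nonnegative form $\mathfrak a$ obeys $\mathfrak a(\Phi)\ge2\operatorname{Re}\mathfrak a(\Phi,\Phi')-\mathfrak a(\Phi')$. Take $N\to\infty$ and then let $\Phi'$ approach the limiting state. This shows that the three bounds (9) pass to the limit. Also $H_B-E_\infty\ge0$. The nonnegative operator

$$
\mathbb K=H_B-E_\infty+C_1\big[(\hat p-p_\infty)^2+25\hat\theta^2/M^4\big]
$$

is therefore at most $6.5\,C_1/M^2$ on a two-dimensional space.

The quadratic part of $\mathbb K$ has symbol

$$
\mathcal K(u)=\mathcal E_2(u)+C_1[p(u)^2+25\theta(u)^2/M^4],
$$

which is coercive in $H^1$. A displacement removes the linear term. We apply Theorems 1 and 2 of Ref. [16]. For a quadratic Hamiltonian with one-body part $h_0>0$ and pairing operator $k$, they require that $\|h_0^{-1/2}kh_0^{-1/2}\|<1$ and that $h_0^{-1/2}kh_0^{-1/2}$ and $kh_0^{-1/2}$ be Hilbert–Schmidt. A Bogoliubov transformation then maps the Hamiltonian to $d\Gamma(\omega)+\text{const}$ with $\omega>0$. Here the norm condition follows from coercivity applied to $u$ and $iu$. The other conditions hold because $k$ is bounded and $h_0^{-1}$ is trace class.

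For a unit vector $f$ in the form domain of $\omega$, the transformation sends $f,if$ to vectors $u,u'$ with

$$
\mathcal K(u)=\mathcal K(u')=\langle f,\omega f\rangle,\qquad|\operatorname{Im}\langle u,u'\rangle|=1.
$$

Write $u=\theta(u)z+u_\perp$, and likewise for $u'$. Then $\mathcal E_2(u)\ge\kappa_1\|u_\perp\|^2$ by Eq. (6), and

$$
2\operatorname{Im}\langle u,u'\rangle=\theta(u)p(u')-\theta(u')p(u)+2\operatorname{Im}\langle u_\perp,u'_\perp\rangle .
$$

The Cauchy–Schwarz inequality gives

$$
2\le\max\Big(\frac{M^2}{5C_1},\frac2{\kappa_1}\Big)\langle f,\omega f\rangle .
$$

For large $M$ this means $\omega\ge10\,C_1/M^2$. Since $\mathbb K\ge0$, its second eigenvalue is at least $10\,C_1/M^2$. This contradicts the min–max principle. ∎

*Proof of Theorem 2.* Let $\Psi'$ be a ground state of $N-1$ particles at the same $g$, with energy $E'$. With $\hat\psi$ the field operator,

$$
[H,a_n]=-\tfrac12(2\pi n-\alpha)^2a_n+g\int e^{-2\pi inx}\hat\psi^\dagger\hat\psi\hat\psi\,dx .
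$$

Lemma 2 and $h\phi=\lambda\phi$ give $\|\chi_n\|^2\to c_n^2>0$ and

$$
\frac{\langle\chi_n,(H-E')\chi_n\rangle}{\|\chi_n\|^2}=E-E'-\lambda+o(1),
$$

$$
\frac{\langle a_n^\dagger\Psi',(H-E)a_n^\dagger\Psi'\rangle}{\|a_n^\dagger\Psi'\|^2}=E'-E+\lambda+o(1).
$$

Both left sides are nonnegative and their sum tends to zero, so both tend to zero. By Lemma 4 for $N-1$ particles, $\chi_n$ is within $o(1)$ of a multiple of the lowest eigenvector in its sector. Hence

$$
\sup_t\|e^{-iHt}\chi_n-e^{-i\epsilon_nt}\chi_n\|\to0 .
$$

The tails in $n$ are uniformly small, because $\sum\|\chi_n\|^2=\sum c_n^2=1$.

The harmonic $\rho_k$ is the expectation of $B_k=(N-1)^{-1}\sum_je^{-2\pi ikx_j}$, which has norm at most one and lowers the momentum by $2\pi k$. The matrix element $\langle\chi_{n+k},B_k\chi_n\rangle$ is a two-body expectation in $\Psi$. By Lemma 2 it tends to $r_kc_nc_{n+k}$. This proves Eq. (4) for each harmonic, uniformly in time.

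Energy conservation bounds the kinetic energy per particle at all times, so $\rho(\cdot,t)$ is bounded in $H^1$. Therefore $\sum_{|k|>k_0}|\rho_k|\le Ck_0^{-1/2}$, and the convergence is also uniform in $x$.

For (a), Eq. (5) shows that the weights $c_nc_{n+1}/r_1=(\tau_{n+1}-\tau_n)/2$ are positive and sum to one. The weight at $n=0$ is $w$. Thus

$$
\sup_t\big|r_1^{-2}e^{2\pi ivt}\rho_1(t)-w\big|\le1-w+o(1).\tag{10}
$$

If $w>1/2$, then $e^{2\pi ivt}\rho_1(t)$ stays in the open right half-plane for large $N$. This proves (a).

For (b), compare the density at the maximum of its first harmonic with the density at the opposite point. The harmonics in Eq. (4) have modulus at most $r_k^2$. With Eq. (10) this gives

$$
\mathcal C(t)\ge\frac{2r_1^2(2w-1-R)}{1+2\sum_{k=2,4,\dots}r_k^2}-o(1).
$$

At $t=0$ the limiting density is the autocorrelation of the symmetric decreasing function $|\phi|^2$. Its extrema are therefore at $0$ and $1/2$. So $\mathcal C(0)$ tends to the same fraction with numerator $2r_1^2(1+R)$, which proves (b).

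For (c), use $H(\alpha)=H(0)-\alpha P+N\alpha^2/2$. It shows that $\ell_0$ is nondecreasing in $\alpha$. Gauge invariance shifts $\ell_0$ by $N$ when $\alpha$ increases by $2\pi$, so $\ell_0$ takes at most $N+1$ values on $(0,\pi]$. For each value, Eq. (2) has the form $v=\text{const}-\alpha$. Each value therefore contributes at most one zero of $v$, and a set of length at most $2\varepsilon/N$ on which $|v|<\varepsilon/N$. ∎

In summary, Wilczek's model passes the finite-size test of Ref. [5]. One precise position measurement on the ground state can produce a clump that circles the ring indefinitely and never loses half of its contrast. This holds for every $N\ge2$ at weak coupling, and for all large $N$ in a fixed region of the phase diagram, apart from finitely many fluxes at which $v=0$.

There is no conflict with the no-go theorems [2,3]. The proof shows that $\epsilon_0-\epsilon_1\to0$, so the period $1/|v|$ diverges in the thermodynamic limit. We have not estimated how large $N$ must be in Theorem 2, and we make no claim of permanent rotation for $w\le1/2$, which includes solitons much narrower than the ring.
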